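\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{problem}[equation]{Problem}
\newtheorem{idea}[equation]{Idea}
\newtheorem{example}[equation]{Example}
\renewcommand{\qedsymbol}{$\triangleleft$}

\newcommand{\Simp}{\mathsf{Simp}}
\newcommand{\Semi}{\mathsf{Semi}}
\newcommand{\Sd}{\operatorname{Sd}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\pp}{\mathbin{\square}}

\title{Quillen Model Structures on Semi-Simplicial Sets}
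\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a Quillen model structure on the category of \emph{semi-simplicial sets} for which geometric realisation, and the free addition of degeneracies, are left Quillen equivalences. It is combinatorial, proper and cartesian. Its weak equivalences are detected by the \emph{right} adjoint of the functor that forgets degeneracies, although we show that the Kan--Quillen model structure cannot be transferred along that adjoint.

The same construction applies to marked and stratified semi-simplicial sets, where it gives cartesian Quillen model structures equivalent to those for $(\infty,1)$-categories and for complicial sets. Thus the homotopy theories that Henry presented on these categories by weak model structures can also be presented on them by model structures in Quillen's sense.
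\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Semi-simplicial sets.}
A \emph{semi-simplicial set} has face operators but no degeneracies. Such objects appear wherever identities are missing or inconvenient, for instance as nerves of non-unital categories and in homological stability~\cite{ERW}. Rourke and Sanderson~\cite{RS} showed that they have the same homotopy theory as simplicial sets. The comparison uses the functor $U$ that forgets degeneracies and its left adjoint $L$, which adds them freely. The geometric realisation of a semi-simplicial set $X$ is that of $LX$. Comparisons of this kind are normally expressed in the language of model categories, which raises the following question.

\begin{problem}\label{problem}
Is there a Quillen model structure on semi-simplicial sets for which $L\dashv U$ is a Quillen equivalence with the Kan--Quillen model structure?
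\end{problem}

It is well known that the first guess fails. Let $\mathrm{pt}$ have one vertex and no other simplices, so that anything mapping to $\mathrm{pt}$ is zero-dimensional. Suppose the weak equivalences were the maps that realise to homotopy equivalences. Then every weak equivalence with codomain $\mathrm{pt}$ would be invertible. By the factorisation axiom the fold map $\mathrm{pt}\sqcup\mathrm{pt}\to\mathrm{pt}$ would be a cofibration, and $L$ does not send it to one.

One response is to weaken Quillen's axioms. Henry~\cite{Henry} equips semi-simplicial sets with a \emph{weak model structure} equivalent to the simplicial one, Rooduijn~\cite{Rooduijn} with a \emph{right semi-model structure}, and Sattler~\cite{Sattler} works with fibration and cofibration categories. These approaches keep all monomorphisms as cofibrations. The price is that some of the factorisation and lifting properties hold only under fibrancy or cofibrancy hypotheses, so that general theorems about model categories do not apply directly.

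Another response is to keep the axioms and change the weak equivalences. The functor $U$ also has a right adjoint $R$, and an unpublished note of van den Berg~\cite{vdB}, as we understand it, proposes to transfer the Kan--Quillen structure along $R$. We adopt the weak equivalences of that proposal. However, we will see in Proposition~\ref{notransfer} that the transferred structure does not exist. To our knowledge, Problem~\ref{problem} has therefore remained open.

\paragraph{Fat simplices and sieves.}
An $m$-simplex of $RX$ is a map $U\Delta^m\to X$, which we call a \emph{fat simplex}. It consists of an $m$-simplex of $X$ together with a coherent choice of everything that would be a degeneracy of it or of its faces. If $X$ is the nerve of a non-unital category, then a fat vertex is an idempotent, and $RX$ is the nerve of the idempotent completion (compare~\cite{Hayashi}).

To build a model structure we must understand what $R$ does to cell attachments. A single attachment is harmless, since $R$ turns out to preserve all pushouts along monomorphisms. The trouble comes from infinite sequences of attachments. A fat simplex is infinite-dimensional, so it can lie in the union of a chain without lying in any member. On the other hand, it has only finitely many vertices. This suggests the following restriction.

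\begin{idea}\label{idea}
Only attach cells in which every new simplex ends in a new vertex.
\end{idea}

The basic example is the inclusion of a base into its cone. We call such inclusions \emph{sieves}. There are enough of them because barycentric subdivision turns each simplex into the cone on its boundary. Shrinking the cofibrations by subdivision goes back to Thomason's model structure on small categories~\cite{Thomason}, where sieves also play a central role; see also~\cite{BekeFib}. Here it yields a positive answer to Problem~\ref{problem}.

\begin{theorem}\label{thmA}
Semi-simplicial sets carry a combinatorial, proper, cartesian model structure with the following properties.
\begin{enumerate}
\item A map $f$ is a weak equivalence if and only if $Rf$ is a weak homotopy equivalence.
\item The functor $L$ and geometric realisation are left Quillen equivalences, and $U$ preserves and reflects all weak equivalences.
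\item Every cofibrant object admits degeneracies. Every Kan semi-simplicial set admits degeneracies and is fibrant.
\item A map between objects that admit degeneracies, whether or not it preserves them, is a weak equivalence if and only if its realisation is a homotopy equivalence.
\end{enumerate}
\end{theorem}

No non-empty finite-dimensional object is cofibrant in this structure. We show that every solution to Problem~\ref{problem} shares this feature.

\paragraph{Higher categories.}
Degeneracies can also be removed from models of higher categories, provided one keeps track of the equivalences~\cite{Harpaz,Steimle,Sattler}. In particular, Henry~\cite{Henry} constructs a weak model structure on \emph{stratified} semi-simplicial sets that is equivalent to Verity's model structure for complicial sets. Our argument uses only a few formal properties of the simplicial side, and so it covers these cases too.

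\begin{theorem}\label{thmB}
Consider Lurie's model structure on marked simplicial sets, Verity's model structure for complicial sets, or the model structure for saturated $k$-complicial sets. In each case the corresponding category of marked or stratified semi-simplicial sets has a combinatorial, left proper, cartesian model structure for which $L\dashv U$ is a Quillen equivalence.
\end{theorem}

\paragraph{Outline of the paper.}
In Section~\ref{sec:marked} we set up a framework that includes all these cases, and state the results we quote. Section~\ref{sec:fat} is combinatorial: it computes $R$ on cell complexes built from sieves. In Section~\ref{sec:homotopy} we construct the model structure and prove both theorems. Section~\ref{sec:limits} shows that three natural strengthenings are false. Two routine verifications are deferred to Appendix~\ref{sec:appendix}.

\section{Marked Sets}\label{sec:marked}

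We treat the plain, marked and stratified cases together by fixing a parameter $n\in\{0,1,\dots,\infty\}$. A reader interested only in Theorem~\ref{thmA} may take $n=0$ and ignore every mention of thinness.

\subsection{The two categories}

A \emph{marking} of a semi-simplicial set is a set of simplices of positive dimension, called \emph{thin}, that includes all simplices of dimension greater than $n$. A marking of a simplicial set must also include all degenerate simplices. We write $\Semi$ and $\Simp$ for the categories of marked semi-simplicial and marked simplicial sets, with the maps that preserve thinness. For $n=0$ there is only one marking, so these are the unmarked categories. For $n=1$ the category $\Simp$ consists of Lurie's marked simplicial sets, and for $n=\infty$ of Verity's stratified sets.

Both categories are locally presentable, and their monomorphisms are the injective maps. Limits and colimits are computed on underlying objects. A positive-dimensional simplex of a limit is thin when all its projections are thin, and a simplex of a colimit is thin when it is the image of a thin simplex. Products preserve colimits in each variable, so both categories are cartesian closed.

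Given a map $p$ from an unmarked object to a marked one, the \emph{induced marking} on its domain makes $e$ thin exactly when $p(e)$ is thin. An inclusion $A\subseteq B$ is \emph{regular} if $A$ has the induced marking. In that case, the pushout $P=X\cup_A B$ along any map $A\to X$ satisfies
\begin{equation}\label{pushout}
P_k=X_k\sqcup(B_k\setminus A_k),
\end{equation}
and a simplex of $P$ is thin exactly when it is thin in $X$ or in $B$, respectively. In particular $X\subseteq P$ is regular. Similarly, the union of two regular subobjects, with the induced marking, is their pushout over their intersection.

\subsection{Three adjoint functors}

The forgetful functor $U:\Simp\to\Semi$ preserves limits and colimits. Its left adjoint $L$ sends $X$ to the simplicial set obtained by taking one copy of $\Delta^m$ for each $m$-simplex of $X$ and gluing along faces. The non-degenerate simplices of $LX$ are those of $X$, with the same thinness. Thus $L$ preserves monomorphisms. We write $c_Y:LUY\to Y$ for the counit, and note that $LUY$ has the marking induced by $c_Y$.

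\begin{definition}
A \textbf{fat $m$-simplex} of $X\in\Semi$ is a map $\varphi:U\Delta^m\to X$ of underlying semi-simplicial sets. Its \textbf{core} is the $m$-simplex $\varphi(\id_{[m]})$. It is \textbf{unital} if it sends every degenerate simplex of $\Delta^m$ to a thin simplex.
\end{definition}

Explicitly, $\varphi$ assigns a simplex $\varphi(\alpha)\in X_k$ to each monotone map $\alpha:[k]\to[m]$, such that $d^*\varphi(\alpha)=\varphi(\alpha d)$ whenever $d$ is injective. Note that all the vertices in the image of $\varphi$ are vertices of its core.

The right adjoint $R$ of $U$ sends $X$ to the simplicial set of unital fat simplices, with operators $(\gamma^*\varphi)(\alpha)=\varphi(\gamma\alpha)$. A simplex of $RX$ is thin when its core is. The unit $\eta:Y\to RUY$ and the counit $\varepsilon:URX\to X$ are given by
\[
\eta(y)(\alpha)=\alpha^*y,\qquad \varepsilon(\varphi)=\varphi(\id).
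\]

\subsection{Admissible model structures}\label{sec:admissible}

We write $i\pp j$ for the pushout-product of two maps. A model structure is \emph{cartesian} if the terminal object is cofibrant and $i\pp j$ is a cofibration whenever $i$ and $j$ are, trivial if either of them is. Let $I$ denote $\Delta^1$ with every positive-dimensional simplex thin.

\begin{definition}
A model structure on $\Simp$ is \textbf{admissible} if it is combinatorial and cartesian, its cofibrations are the monomorphisms, and $I\to\Delta^0$ is a weak equivalence.
\end{definition}

\begin{example}\label{examples}
The following are admissible: the Kan--Quillen model structure, for $n=0$; the model structure on marked simplicial sets~\cite[\S\S3.1.3--3.1.4]{HTT}, for $n=1$; and the model structures for complicial sets~\cite{Verity} and saturated $k$-complicial sets~\cite{OR}, for $n=\infty$.
\end{example}

In an admissible model structure every object is cofibrant. Hence it is left proper, and weak equivalences are preserved by coproducts, by pushouts along monomorphisms, and by colimits of sequences of monomorphisms~\cite{Hirschhorn}. The two inclusions $Y\to Y\times I$ are trivial cofibrations. So if one end of a \emph{homotopy} $Y\times I\to Z$ is a weak equivalence, then so is the other. We will also use the \emph{2-out-of-6 property}, valid in any model category: if $gf$ and $hg$ are weak equivalences, then so are $f$, $g$ and $h$.

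For a set $\mathcal I$ of maps, $\cof(\mathcal I)$ denotes its closure under pushouts, transfinite composites and retracts. Call a class of maps \emph{accessible} if it spans an accessible and accessibly embedded full subcategory of the arrow category. We use J.~Smith's recognition theorem in the following form; see~\cite[\S1]{Beke} and~\cite[\S A.2.6]{HTT}.

\begin{theorem}[Smith]\label{smith}
Let $\mathcal I$ be a set of maps in a locally presentable category, and let $\mathcal W$ be an accessible class of maps that is closed under retracts and satisfies 2-out-of-3. Suppose that
\begin{enumerate}
\item every map with the right lifting property against $\mathcal I$ lies in $\mathcal W$, and
\item $\cof(\mathcal I)\cap\mathcal W$ is closed under pushouts and transfinite composites.
\end{enumerate}
Then $\cof(\mathcal I)$ and $\mathcal W$ are the cofibrations and weak equivalences of a combinatorial model structure. Moreover, the weak equivalences of any combinatorial model category form an accessible class, as does their preimage under any accessible functor between locally presentable categories.
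\end{theorem}

\section{Fat Simplices and Sieves}\label{sec:fat}

This section uses no homotopy theory. We first describe the fat simplices of a pushout. We then introduce sieves, and isolate the properties of the cell complexes built from them that make Idea~\ref{idea} work.

\subsection{Fat simplices of a pushout}

\begin{lemma}\label{lift}
Let $A\subseteq B$ be an inclusion of semi-simplicial sets, let $P=X\cup_A B$ be a pushout, and let $q:B\to P$ be the canonical map. Then composition with $q$ is a bijection from the fat simplices of $B$ not contained in $A$ to the fat simplices of $P$ not contained in $X$.
\end{lemma}

\begin{proof}
By~\eqref{pushout}, the map $q$ sends simplices outside $A$ to simplices outside $X$, and each simplex of $P$ outside $X$ has a unique preimage, with which we identify it. So it suffices to show that a fat simplex $\varphi:U\Delta^m\to P$ not contained in $X$ has a unique lift to $B$.

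Regard the simplices of $U\Delta^m$ as weakly increasing lists, and fix one, $\sigma$, with $\varphi(\sigma)\notin X$. For any list $\tau$, let $\tau*\sigma$ be the result of merging the two, with the entries of $\tau$ placed before equal entries of $\sigma$. Let $\iota_\tau$ be the injection that picks out the positions of $\tau$. The simplex $\varphi(\tau*\sigma)$ has $\varphi(\sigma)$ as a face, so it lies in $B\setminus A$. Any lift $\psi$ of $\varphi$ must therefore satisfy
\[
\psi(\tau)=\iota_\tau^*\,\varphi(\tau*\sigma),
\]
where the face is computed in $B$. This proves uniqueness.

For existence, we take this formula as a definition. Clearly $q\psi(\tau)=\varphi(\tau)$. Deleting entries of $\tau$ commutes with merging, so for each injection $d$ there is an injection $d'$ with
\[
(\tau*\sigma)\,d'=(\tau d)*\sigma,\qquad d'\iota_{\tau d}=\iota_\tau d.
\]
The face $d'^*\varphi(\tau*\sigma)$, computed in $B$, is sent by $q$ to $\varphi((\tau d)*\sigma)$. The latter lies outside $X$, so the two are equal. Applying $\iota_{\tau d}^*$ gives $d^*\psi(\tau)=\psi(\tau d)$.
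\end{proof}

Call a simplicial set \emph{finite} if it has finitely many non-degenerate simplices.

\begin{corollary}\label{finite}
If $K\in\Simp$ is finite, then every fat simplex of $UK$ has the form $\eta(y)$, where $y$ is its core. In particular, it is unital.
\end{corollary}

\begin{proof}
A fat simplex of $U\Delta^k$ is determined by its action on vertices, and this action is monotone because edges go to edges. So the claim holds for $\Delta^k$. In general we induct on the number of non-degenerate simplices, the empty case being trivial. Write $K=K'\cup_{\partial\Delta^k}\Delta^k$ on underlying simplicial sets. By Lemma~\ref{lift}, a fat simplex of $UK$ either lies in $UK'$ or lifts to $U\Delta^k$.
\end{proof}

\subsection{Sieves}

\begin{definition}
A regular inclusion $K\subseteq K'$ in $\Simp$ is a \textbf{sieve} if every simplex of $K'$ whose last vertex lies in $K$ belongs to $K$. We write $\J$ for the sieves with finite codomain, of which there is only a set up to isomorphism.
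\end{definition}

For example, $\emptyset\subseteq K$ is always a sieve, and so is the nerve of the inclusion of a downward closed subset in a poset. Recall that $\Sd\Delta^m$ is the nerve of the poset of non-empty subsets of $[m]$. Thus $\Sd\partial\Delta^m\subseteq\Sd\Delta^m$ is a sieve, for any marking of the codomain and the induced marking of the domain.

\begin{lemma}\label{sieveprod}
The set $\J$ is closed under pushout-products. Hence so are $\cof(\J)$ in $\Simp$ and $\cof(U\J)$ in $\Semi$.
\end{lemma}

\begin{proof}
The pushout-product of sieves $K\subseteq K'$ and $M\subseteq M'$ is the regular inclusion of $(K\times M')\cup(K'\times M)$ in $K'\times M'$. If the last vertex of a simplex lies in one of these two pieces, then so does the simplex. The second statement follows because $U$ preserves pushout-products and both categories are cartesian closed.
\end{proof}

\subsection{Tame maps}

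\begin{definition}\label{tame}
A regular inclusion $X\subseteq X'$ in $\Semi$ is \textbf{tame} if
\begin{itemize}
\item[(T1)] every simplex of $X'$ outside $X$ has a vertex outside $X$;
\item[(T2)] every simplex of $X'$ outside $X$ is the core of exactly one fat simplex of $X'$, and this fat simplex is unital.
\end{itemize}
\end{definition}

By (T1), a fat simplex of $X'$ is contained in $X$ as soon as its core is. It follows that for a tame inclusion, $RX\subseteq RX'$ is regular and the core gives a bijection
\begin{equation}\label{corebij}
(RX')_k\setminus(RX)_k\;\cong\;X'_k\setminus X_k,
\end{equation}
which preserves and reflects thinness.

\begin{lemma}\label{tameclosed}
Every map in $\cof(U\J)$ is tame.
\end{lemma}

\begin{proof}
The maps in $U\J$ satisfy (T1) by the definition of a sieve, and (T2) by Corollary~\ref{finite}. We check in Appendix~\ref{app:tame} that tame maps are closed under pushouts, transfinite composites and retracts.
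\end{proof}

\begin{proposition}\label{Rcolim}
Let $X\subseteq X'$ be tame.
\begin{enumerate}
\item The following square is a pushout:
\[
\begin{tikzcd}
URX \ar[r]\ar[d,"\varepsilon"'] & URX' \ar[d,"\varepsilon"]\\
X \ar[r] & X'.
\end{tikzcd}
\]
\item The functor $R$ preserves the pushout of $X\subseteq X'$ along any map $X\to Z$.
\end{enumerate}
Moreover, $R$ preserves transfinite composites of tame maps.
\end{proposition}

\begin{proof}
By~\eqref{pushout}, a square between two regular inclusions is a pushout exactly when it induces a bijection of complements that preserves and reflects thinness. So the first claim is~\eqref{corebij}. For the second, let $P=Z\cup_X X'$. Then $Z\subseteq P$ is also tame, and~\eqref{corebij} identifies the map $RX'\setminus RX\to RP\setminus RZ$ with the bijection $X'\setminus X\to P\setminus Z$.

Finally, let $X_\lambda$ be the union of a continuous chain $(X_\beta)_{\beta<\lambda}$ of tame maps, where $\lambda$ is a limit ordinal. The core of any simplex $\varphi$ of $RX_\lambda$ lies in some $X_\beta$. Since $X_\beta\subseteq X_\lambda$ is tame, $\varphi$ lies in $RX_\beta$. Thus $RX_\lambda$ is the union of its regular subobjects $RX_\beta$.
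\end{proof}

\section{Homotopy Theory}\label{sec:homotopy}

We now fix an admissible model structure on $\Simp$. In Sections~\ref{sec:resolutions}--\ref{sec:unit} we show that certain maps in $\Simp$ are weak equivalences. We combine these facts with Proposition~\ref{Rcolim} in Section~\ref{sec:model}, and specialise to the unmarked case in Section~\ref{sec:unmarked}.

\subsection{Two resolutions}\label{sec:resolutions}

\begin{lemma}\label{resolution}
Let $T$ be an endofunctor of unmarked simplicial sets that preserves colimits and monomorphisms, and let $p:T\to\id$ be a natural transformation. Suppose that each $p:T\Delta^m\to\Delta^m$ has a section $s$, and that $sp$ and the identity are the two ends of a map
\[
h:T\Delta^m\times\Delta^1\to T\Delta^m
\qquad\text{with}\qquad ph(e,t)=p(e).
\]
Then for every $Y\in\Simp$, the map $p_Y:TY\to Y$ is a weak equivalence when $TY$ is given the induced marking.
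\end{lemma}

\begin{proof}
Suppose first that $Y$ is $\Delta^m$ with an arbitrary marking. Since $s$ and $h$ lie over $Y$, they define marked maps $Y\to TY$ and $TY\times I\to TY$. So $sp$ is a weak equivalence. As $ps=\id$, the 2-out-of-6 property shows that $p$ is one too.

Next, we treat finite-dimensional $Y$, with all markings at once, by induction on the dimension $m$. The empty case is trivial. On underlying simplicial sets, $Y$ is a pushout of a coproduct of inclusions $\partial\Delta^m\subseteq\Delta^m$ along a map to $\sk_{m-1}Y$, and $T$ preserves this pushout. Give every object in both squares the marking induced from $Y$. Both squares are then pushouts in $\Simp$ along monomorphisms. The map $p$ is a weak equivalence on the three given corners, by induction and the first case, and hence also on the pushout.

The general case follows by taking the colimit over the skeleta.
\end{proof}

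\begin{corollary}\label{twores}
For every $Y\in\Simp$, the counit $c_Y:LUY\to Y$ is a weak equivalence. So is the last vertex map $p_Y:\Sd Y\to Y$, when $\Sd Y$ is given the induced marking.
\end{corollary}

For $n=0$ these statements are classical~\cite{RS,Kan}. For the first of them with markings, compare~\cite{Henry}.

\begin{proof}
Both $LU$ and $\Sd$ preserve colimits and monomorphisms, so we need only supply $s$ and $h$.

The simplicial set $LU\Delta^m$ is the nerve of the category with objects $0,\dots,m$ that has, besides the identities, exactly one arrow $e_{ij}:i\to j$ for each $i\le j$, with $e_{jk}e_{ij}=e_{ik}$. The section $s$ sends identities to identities and $i<j$ to $e_{ij}$. The arrows $e_{ii}$ form a natural transformation $sc\Rightarrow\id$, since both composites in any naturality square are equal to some $e_{ij}$. Its components lie over identities of $[m]$, so it gives the required $h$.

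For $\Sd\Delta^m$, the map $p$ sends a subset to its maximum. We take $s(i)=\{0,\dots,i\}$, and $h$ is given by the inclusions $S\subseteq s(\max S)$.
\end{proof}

\subsection{Lifting against sieves}

\begin{lemma}\label{trivfib}
A map $f:Y\to Z$ in $\Simp$ with the right lifting property against $\J$ is a weak equivalence.
\end{lemma}

\begin{proof}
Give all subdivisions the induced markings. The objects $\Sd Y$ and $\Sd Z$ are built from $\emptyset$ by attaching sieves $\Sd\partial\Delta^m\subseteq\Sd\Delta^m$, as in the proof of Lemma~\ref{resolution}. So the maps from $\emptyset$ to them lie in $\cof(\J)$. In particular, there is a map $g:\Sd Z\to Y$ with $fg=p_Z$.

Now $g\circ\Sd f$ and $p_Y$ are two lifts of the same map $fp_Y$ along $f$. Let $V$ be $\Sd\Delta^1$ with both edges thin, and let $\partial V=\Sd\partial\Delta^1$. The inclusion
\[
\Sd Y\times\partial V\subseteq\Sd Y\times V
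\]
lies in $\cof(\J)$ by Lemma~\ref{sieveprod}. Hence the two lifts extend to a map $\Sd Y\times V\to Y$. Since $V$ consists of two copies of $I$ with a common endpoint, they are connected by a zigzag of two homotopies.

By Corollary~\ref{twores}, both $g\circ\Sd f$ and $fg$ are therefore weak equivalences. By 2-out-of-6, so is $f$.
\end{proof}

\subsection{The unit}\label{sec:unit}

For infinite $Y$, the object $UY$ may have fat simplices that do not come from $Y$, such as a non-identity idempotent in the nerve of a category. These do not change the homotopy type.

\begin{lemma}\label{unit}
For every $Y\in\Simp$, the unit $\eta:Y\to RUY$ is a weak equivalence.
\end{lemma}

\begin{proof}
Put $Z=RUY$, and let $r:LUZ\to Y$ be the transpose of $\varepsilon:UZ\to UY$. The triangle identity gives $r\circ LU\eta=c_Y$. We will construct a homotopy
\[
H:LUZ\times I\to Z
\]
from $\eta r$ to $c_Z$. By Corollary~\ref{twores}, both $r\circ LU\eta$ and $\eta r$ are then weak equivalences, and 2-out-of-6 finishes the proof.

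By adjunction, we must give a map $U(LUZ\times I)\to UY$. A $k$-simplex of its domain is represented by a triple $(\varphi,\alpha,\beta)$, where $\varphi\in Z_m$ and the maps $\alpha:[k]\to[m]$ and $\beta:[k]\to[1]$ are monotone. Let $s$ be the monotone surjection out of $[k]$ that identifies distinct elements $i$ and $j$ exactly when
\[
\alpha(i)=\alpha(j)\quad\text{and}\quad\beta(i)=\beta(j)=0.
\]
Then $\alpha=\alpha's$ for a unique monotone $\alpha'$, and we set
\begin{equation}\label{homotopy}
(\varphi,\alpha,\beta)\;\longmapsto\; s^*\varphi(\alpha').
\end{equation}
In words, repeated vertices over $0$ are handled by the degeneracies of $Y$, and all other repetitions by $\varphi$. We check in Appendix~\ref{app:homotopy} that this is a well-defined marked map.

If $\beta$ is constant at $1$, then $s$ is the identity and the value is $\varphi(\alpha)$. This is the transpose of $c_Z$. If $\beta$ is constant at $0$, then $\alpha'$ is injective, so the value is $s^*\alpha'^*\varphi(\id)=\alpha^*\varphi(\id)$. This is $Ur$, the transpose of $\eta r$.
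\end{proof}

\subsection{The model structure}\label{sec:model}

We say that an object of $\Semi$ \emph{admits degeneracies} if it is isomorphic to $UY$ for some $Y\in\Simp$.

\begin{theorem}\label{main}
Let $\Simp$ have an admissible model structure. Then $\Semi$ has a combinatorial model structure whose cofibrations are $\cof(U\J)$, and whose weak equivalences are the maps $f$ for which $Rf$ is a weak equivalence. Moreover:
\begin{enumerate}
\item This model structure is left proper and cartesian.
\item Every cofibrant object admits degeneracies.
\item The functor $U$ preserves and reflects weak equivalences, and $L\dashv U$ is a Quillen equivalence.
\item A map $f$ between objects that admit degeneracies is a weak equivalence if and only if $Lf$ is.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Existence.} We apply Theorem~\ref{smith} with $\mathcal I=U\J$. The functor $R$ is a right adjoint between locally presentable categories, hence accessible, so the proposed weak equivalences form an accessible class. Closure under retracts and 2-out-of-3 are inherited from $\Simp$.

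If $f$ has the right lifting property against $U\J$, then $Rf$ has it against $\J$. So $f$ is a weak equivalence by Lemma~\ref{trivfib}. If $i$ is both a cofibration and a weak equivalence, then $i$ is tame by Lemma~\ref{tameclosed}, and $Ri$ is a trivial cofibration in $\Simp$. By Proposition~\ref{Rcolim}, the functor $R$ sends pushouts and transfinite composites of such maps to pushouts and transfinite composites of trivial cofibrations. Thus both hypotheses of Theorem~\ref{smith} hold.

\emph{Part 1.} The functor $R$ sends cofibrations to monomorphisms and preserves pushouts along them. So left properness follows from that of $\Simp$.

The terminal object $U\Delta^0$ is cofibrant, and cofibrations are closed under pushout-products by Lemma~\ref{sieveprod}. Let $i:A\subseteq B$ and $j:C\subseteq D$ be cofibrations. The domain of $i\pp j$ is the regular subobject $(A\times D)\cup(B\times C)$ of $B\times D$. By Lemma~\ref{lift}, each of its fat simplices lies in one of the two pieces. Since $R$ preserves products, it follows that
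\[
R(i\pp j)\cong Ri\pp Rj.
\]
This is a weak equivalence if $i$ or $j$ is, because $\Simp$ is cartesian.

\emph{Part 2.} If $X$ is cofibrant, then Proposition~\ref{Rcolim} applied to $\emptyset\subseteq X$ shows that $\varepsilon:URX\to X$ is an isomorphism.

\emph{Part 3.} The functor $U$ preserves and reflects weak equivalences by Lemma~\ref{unit}. Cofibrations are monomorphisms, so $L$ preserves cofibrations. Let $i$ be a trivial cofibration. By Proposition~\ref{Rcolim} it is a pushout of $URi$, so $Li$ is a pushout of the monomorphism $LURi$. The latter is a weak equivalence by Corollary~\ref{twores}, because $Ri$ is. Thus $L$ is left Quillen.

Now let $X$ be cofibrant. By part 2 we may assume that $X=UY$. The unit $X\to ULX$ is then a section of the weak equivalence $Uc_Y$, so it is a weak equivalence. Hence a map $g:LX\to Z$ is a weak equivalence if and only if $Ug$ is, if and only if its transpose $X\to UZ$ is. So $L\dashv U$ is a Quillen equivalence.

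\emph{Part 4.} Consider the following maps, which are natural in $X\in\Semi$:
\[
RX\xleftarrow{\;c\;}LURX\xrightarrow{\;L\varepsilon\;}LX.
\]
The left one is always a weak equivalence. If $X=UY$, then the right one has the section $LU\eta$, which is a weak equivalence by Lemma~\ref{unit} and Corollary~\ref{twores}. So for a map $f$ between such objects, $Rf$ is a weak equivalence if and only if $Lf$ is.
\end{proof}

Together with Example~\ref{examples}, this proves Theorem~\ref{thmB}.

\subsection{The unmarked case}\label{sec:unmarked}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Apply Theorem~\ref{main} with $n=0$ to the Kan--Quillen model structure. Geometric realisation of semi-simplicial sets is the composite of $L$ with that of simplicial sets, so it is a left Quillen equivalence.

Every semi-simplicial set satisfying the Kan condition has the form $UY$~\cite{RS,McClure}. The Kan condition mentions only faces, so $Y$ is a Kan complex. Hence $UY$ is fibrant, as $U$ is right Quillen.

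It remains to prove right properness. Each inclusion $\Sd\Lambda^m_k\subseteq\Sd\Delta^m$ is a sieve and a weak homotopy equivalence, so $U$ sends it to a trivial cofibration. By adjunction, $\Ex R$ sends fibrations to Kan fibrations. It also preserves pullbacks. Finally, it preserves and reflects weak equivalences, because the natural map $Y\to\Ex Y$ is a weak homotopy equivalence~\cite{Kan}. So right properness follows from that of simplicial sets.
\end{proof}

\section{Obstructions}\label{sec:limits}

One might hope to improve Theorem~\ref{thmA} in three ways: by making finite complexes cofibrant, by modelling quasi-categories without markings, or by making $U$ left Quillen for the same weak equivalences. We show that none of these is possible. Throughout this section $n=0$, and $1=U\Delta^0$ is the terminal semi-simplicial set.

\subsection{Finite-dimensional objects}

\begin{proposition}\label{infdim}
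In any model structure on $\Semi$ for which $L$ is left Quillen to the Kan--Quillen model structure, every non-empty cofibrant object has simplices in all dimensions.
\end{proposition}

\begin{proof}
Let $X$ be non-empty and cofibrant. We define cofibrant objects $S_k$ over $X$, starting with $S_0=X\sqcup X$. Given $S_k$, factor $S_k\to X$ as a cofibration $S_k\to D_k$ followed by a weak equivalence, and put $S_{k+1}=D_k\cup_{S_k}D_k$. Since $L$ is left Quillen, $S_k\to D_k$ is injective and $D_k\to X$ induces an isomorphism on the homology of realisations.

We claim that $H_k(S_k)\to H_k(X)$ has non-zero kernel. This is clear for $k=0$. If $z\neq0$ lies in the kernel, then it vanishes in both copies of $D_k$. So $z$ is the Mayer--Vietoris boundary of some $w\in H_{k+1}(S_{k+1})$. Subtract from $w$ the class coming from one copy of $D_k$ that has the same image in $H_{k+1}(X)$. The result lies in the next kernel, and it is non-zero because its boundary is still $z$.

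In particular $S_k$ has a $k$-simplex, and hence so does $X$.
\end{proof}

\subsection{Quasi-categories}

\begin{proposition}
There is no model structure on unmarked semi-simplicial sets for which $L\dashv U$ is a Quillen equivalence with the Joyal model structure.
\end{proposition}

\begin{proof}
Otherwise there would be a cofibrant $X$ such that $LX\to\Delta^0$ is a categorical equivalence. Then $X$ is non-empty and the fundamental category of $LX$ is a groupoid. The functor $L$ would also be left Quillen to the Kan--Quillen structure, so $X$ has an edge by Proposition~\ref{infdim}. But $L1$ is the nerve of the monoid $\{1,e\}$ with $e^2=e$, and $LX\to L1$ sends this edge to the non-invertible element $e$.
\end{proof}

\subsection{Failure of transfer}

\begin{proposition}\label{notransfer}
There is a countable composite $1\to X$ of pushouts of maps $Uj$, with each $j$ a trivial cofibration of simplicial sets, such that $RX$ is disconnected. Hence $U$ is not left Quillen for any model structure whose weak equivalences are detected by $R$. In particular, the Kan--Quillen model structure does not transfer along $R$.
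\end{proposition}

\begin{proof}
For $k\ge0$, let $E_k$ be the cone on the quotient $L1/L(\sk_k1)$. The quotient has a single vertex $v$, and $v:\Delta^0\to E_k$ is a trivial cofibration. Consider two fat vertices of $UE_k$: the one $a_k=Uv$ given by the degeneracies of $v$, and the composite $b_k:1\to UL1\to UE_k$. They agree in dimensions at most $k$. They differ in dimension $k+1$, where $b_k$ is non-degenerate.

We define objects $X_k$ with fat vertices $\varphi_k$. Start with $X_0=1$ and $\varphi_0=\id$. Let $X_{k+1}$ be the pushout of $a_k$ along $\varphi_k$, and let $\varphi_{k+1}$ be the image of $b_k$. Put $X=\bigcup_kX_k$.

Write $x_j$ for the $j$-simplex of $\varphi_j$. It is also the $j$-simplex of $\varphi_k$ for all $k\ge j$, so the $x_j$ form a fat vertex $\varphi$ of $X$. By construction $x_{j+1}\notin X_j$, and in particular $\varphi\ne\varphi_0$.

Suppose that a fat edge joins $\varphi$ to a fat vertex $\psi$, in either direction. Fix $i$, let $y$ be the $i$-simplex of $\psi$, and choose $j\ge i$ with $y\in X_j$. Some simplex $z$ of the fat edge has both $y$ and $x_{j+1}$ as faces. Then $z\notin X_j$, so $z\in X_{l+1}\setminus X_l$ for some $l\ge j$. All faces of $z$ lie in the image of $UE_l$, which meets $X_l$ only in the image of $\varphi_l$. Hence $y$ is the $i$-simplex of $\varphi_l$, which is $x_i$.

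As $i$ was arbitrary, $\psi=\varphi$. So $\varphi$ is the only vertex in its component of $RX$, whereas $R1=\Delta^0$ is connected.
\end{proof}

The attachments in this example introduce new simplices all of whose vertices are old, which is what condition (T1) forbids.

\section{Conclusion and Future Work}

We have shown that semi-simplicial sets form a Quillen model category for the homotopy theory of spaces, with the usual adjunction as a Quillen equivalence, and that marked semi-simplicial sets do the same for higher categories. The obstruction coming from the fold map forces a change of weak equivalences, but only on objects that do not admit degeneracies. Several questions remain, which we do not settle here.

\paragraph{Explicit fibrations.}
Smith's theorem gives no useful set of generating trivial cofibrations. In the unmarked case, it is natural to ask whether the maps in $U\J$ that are weak equivalences suffice.

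\paragraph{The other adjunction.}
Proposition~\ref{notransfer} does not exclude a model structure with different weak equivalences for which $U$ is both a left and a right Quillen equivalence.

\paragraph{Other shapes.}
Lemma~\ref{lift} depends only on a way of merging any simplex of $U\Delta^m$ with a fixed one, compatibly with faces. It would be interesting to know which other categories of shapes without degeneracies support such an operation, and more generally which weak model structures can be replaced by Quillen model structures on the same category.

\paragraph{Constructivity.}
The structures of Henry and Sattler are constructive, while our proof is classical. It uses excluded middle in~\eqref{pushout} and in Lemma~\ref{lift}, and it relies on Smith's theorem.

\appendix

\section{Verifications}\label{sec:appendix}

\subsection{Closure properties of tame maps}\label{app:tame}

\paragraph{Pushouts.}
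Let $X\subseteq X'$ be tame and let $P=Z\cup_XX'$. By~\eqref{pushout}, the inclusion $Z\subseteq P$ is regular, and its complement is $X'\setminus X$. This gives (T1). Let $x$ lie in the complement. A fat simplex of $P$ with core $x$ is not contained in $Z$, so by Lemma~\ref{lift} it lifts to $X'$. The lift has core $x$, since $x$ has only one preimage. Thus the only fat simplex of $P$ with core $x$ is the image of the one in $X'$, and it is unital. This gives (T2).

\paragraph{Transfinite composites.}
Let $X_\lambda$ be the composite of a continuous chain of tame maps $X_\beta\subseteq X_{\beta+1}$. Every $X_\beta\subseteq X_\lambda$ is regular, by the description of colimits. A simplex outside $X_\beta$ first appears in some $X_{\gamma+1}$ with $\gamma\ge\beta$, and so it has a vertex outside $X_\gamma$. Hence every $X_\beta\subseteq X_\lambda$ satisfies (T1).

Now let $x\in X_{\gamma+1}\setminus X_\gamma$. A fat simplex of $X_\lambda$ with core $x$ has all its vertices in $X_{\gamma+1}$, so by what we have just shown it is contained in $X_{\gamma+1}$. Thus (T2) follows from (T2) for $X_\gamma\subseteq X_{\gamma+1}$.

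\paragraph{Retracts.}
Let $X\to X'$ be a retract of a tame inclusion $Z\subseteq Z'$, with components $s:X'\to Z'$ and $r:Z'\to X'$ on the codomains. Then $X\to X'$ is injective and reflects thinness, because $Z\subseteq Z'$ and the split monomorphism $X\to Z$ both have these properties. A simplex $x$ of $X'$ lies in $X$ if and only if $s(x)$ lies in $Z$, which gives (T1).

For $x$ outside $X$, let $\psi$ be the fat simplex of $Z'$ with core $s(x)$. Then $r\psi$ is unital and has core $x$. If $\varphi$ is any fat simplex of $X'$ with core $x$, then $s\varphi=\psi$, and so $\varphi=r\psi$. This gives (T2).

\subsection{The homotopy for the unit}\label{app:homotopy}

We keep the notation of the proof of Lemma~\ref{unit}.

\paragraph{Independence of the representative.}
The underlying simplicial set of $LUZ\times I$ is glued from copies of $\Delta^m\times\Delta^1$, one for each $\varphi\in Z_m$. The identifications are generated by
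\[
(e^*\varphi,\alpha,\beta)\sim(\varphi,e\alpha,\beta)\qquad\text{for injective }e.
\]
Since $e$ is injective, the pairs $(\alpha,\beta)$ and $(e\alpha,\beta)$ determine the same surjection $s$. So~\eqref{homotopy} sends both triples to $s^*\varphi(e\alpha')$.

\paragraph{Faces.}
Let $d$ be an injection into $[k]$, and factor $sd=d't$ with $t$ surjective and $d'$ injective. Then $t$ identifies distinct $i$ and $j$ exactly when $s$ identifies $d(i)$ and $d(j)$. So $t$ is the surjection determined by $(\alpha d,\beta d)$, and $\alpha d=(\alpha'd')t$. Therefore
\[
d^*s^*\varphi(\alpha')=t^*d'^*\varphi(\alpha')=t^*\varphi(\alpha'd'),
\]
which is the value of~\eqref{homotopy} at $(\varphi,\alpha d,\beta d)$.

\paragraph{Thinness.}
The marking of $LUZ$ is induced by $c_Z$. So if $(\varphi,\alpha,\beta)$ is thin, then $\alpha^*\varphi$ is thin in $Z$, which means that $\varphi(\alpha)$ is thin in $Y$. If $s$ is the identity, then this is the value of~\eqref{homotopy}. Otherwise the value is degenerate, and hence thin.

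\end{document}
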